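# Conjugacy of one-sided cellular automata is undecidable: a proof without tilings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jalonen and Kari proved that pairs of one-sided cellular automata with different entropies are recursively inseparable from strongly conjugate pairs of entropy zero. Their proof rests on the undecidability of nilpotency, whose standard proof uses a deterministic aperiodic tile set. We give a short proof directly from counter machines. It yields a slightly stronger theorem, in which the second automaton always has entropy zero. We also show that, if the nilpotency theorem is granted, half a page suffices.

## 1. Introduction

A *one-sided cellular automaton* (CA) is a continuous map $F:A^{\mathbb N}\to A^{\mathbb N}$, with $A$ finite, that commutes with the shift $\sigma$. It is given by a local rule, and it has *radius one* if $F(x)_i$ depends only on $x_i$ and $x_{i+1}$. Two CA $F,G$ are *strongly conjugate* if $\phi F=G\phi$ for some homeomorphism $\phi$ commuting with $\sigma$. We write $h$ for topological entropy. Two disjoint sets are *recursively inseparable* if no decidable set contains one and is disjoint from the other.

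**Theorem 1** (Jalonen and Kari [7]). *The following two sets of pairs $(F,G)$ of one-sided CA are recursively inseparable:*

*(i) the pairs with $h(F)>h(G)$;*

*(ii) the strongly conjugate pairs with $h(F)=h(G)=0$.*

It follows that conjugacy, being a factor and being a subsystem are undecidable, whether or not the maps must commute with the shift. This settled a conjecture of Epperlein [3].

### Previous proofs

The only earlier proof of Theorem 1 that I know of is that of [7], which is the same in the conference and journal versions. Its essential tool is the undecidability of nilpotency for CA with a spreading state. Kari [8] proved this by showing that the domino problem stays undecidable for deterministic tile sets, using a deterministic version of Robinson's aperiodic tiles. (In [7] the result is also credited to Lewis.) The reduction further needs a particular reversible CA, a computation of its entropy, and a case analysis showing that it stays invertible when switched off at some cells.

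Salo [12] later proved that conjugacy is undecidable for reversible two-sided CA, and Gajardo and Salo [4] adapted his method to time-symmetry. These proofs rest on another difficult theorem, the undecidability of periodicity of reversible Turing machines [9]. They give neither the one-sided case nor the entropy separation.

### What is new

We prove the following, which implies Theorem 1.

**Theorem 2.** *From a counter machine $P$ one can compute one-sided CA $F,G$ of radius one on a common alphabet such that:*

*(a) $h(G)=0$;*

*(b) if $P$ accepts, then $h(F)>0$;*

*(c) if $P$ rejects, then $F$ and $G$ are strongly conjugate.*

Thus Theorem 1 remains true when set (i) is shrunk to the pairs with $h(F)>0=h(G)$.

The proof is in Section 3. Apart from the basic facts about entropy recalled below, it uses only that counter machines can simulate Turing machines. Nilpotency, tilings and reversible computation do not appear. The nilpotency theorem is hard because every configuration, however malformed, must be forced to die. For zero entropy it is enough that malformed computations be *sparse*, and this follows from a double count. Parts (a)–(c) also reprove, without tilings, that zero entropy of CA is undecidable [6].

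Section 4 is independent of Section 3. It takes the nilpotency theorem as given, as [7] does, and replaces the rest of that proof by one linear formula.

### Borrowed ideas

Coding counters as time delays, with one machine step per cell, is a known technique [2, 5, 11]. Adding a clock and a restart to a machine is a standard way to control its periodic orbits; see [1] for the undecidability of their existence. The new ingredients are a simulation whose entropy is controlled on all configurations (Lemma 4), and the lifting of a finite relabelling of the machine to a strong conjugacy (Lemma 5).

## 2. Conventions

**Entropy.** A *diagram* of $F$ is an array $(F^t(x)_i)_{t,i\in\mathbb N}$. *Step $t$* leads from time $t-1$ to time $t$, and *column $i$* is the history of cell $i$. Let $N_F(w,T)$ be the number of restrictions of diagrams to $i<w$, $t<T$. Then
$$h(F)=\sup_w\ \lim_{T\to\infty}\frac1T\log N_F(w,T),$$
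and $h$ is invariant under conjugacy. Every column is column 0 of some diagram, so $N_F(w,T)\le N_F(1,T)^w$. Hence $h(F)=0$ if and only if $N_F(1,T)=2^{o(T)}$.

**Counter machines.** A counter machine $M$ has a finite state set $Q$, a number $k\ge1$ of counters, and a partial instruction table
$$\delta(q,Z)=(q',d).$$
Here $Z\subseteq\{1,\dots,k\}$ is the set of counters that are zero, and the *increment* $d\in\{-1,0,1\}^k$ satisfies $d_r\ge0$ for $r\in Z$.

An *ID* (instantaneous description) is a pair $z=(q,c)$ with $q\in Q$ and $c\in(\mathbb N\cup\{\infty\})^k$. It is *finite* if no counter is $\infty$. If $\delta(q,\{r:c_r=0\})=(q',d)$ is defined, then $M$ *moves* at $z$, and $Mz=(q',c+d)$, where $\infty\pm1=\infty$. We say that $M$ *has a cycle* if $M^nz=z$ for some finite ID $z$ and some $n\ge1$.

The machine $P$ in Theorem 2 has a start state $s$ and two states $\mathrm{acc}$, $\mathrm{rej}$ with no instructions. It *accepts* or *rejects* if its run from $(s,\mathbf 0)$ reaches $\mathrm{acc}$ or $\mathrm{rej}$, respectively.

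**Theorem 2 implies Theorem 1.** Let $f_e$ be the $e$-th partial recursive function. Counter machines effectively simulate Turing machines [10], so from $e$ we can compute a machine $P$ that accepts if $f_e(e)=0$ and rejects if $f_e(e)=1$. The pair from Theorem 2 lies in (i) in the first case and in (ii) in the second. A decidable separator would therefore give a total recursive $f:\mathbb N\to\{0,1\}$ with $f(e)=1-f_e(e)$ whenever $f_e(e)\in\{0,1\}$. This is absurd when $e$ is an index of $f$.

## 3. Proof of Theorem 2

### 3.1 The automaton of a machine

We associate a CA $F_M$ with each counter machine $M$. Tokens travel from right to left. A *head* carries a state of $M$ as its label. An *$r$-pebble*, for $1\le r\le k$, represents counter $r$ by the time it lags behind the head. Each cell executes one instruction by holding the head for $2$ steps and the $r$-pebble for $2+d_r$ steps.

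Formally, a cell has $k+1$ slots.

- Slot 0 is empty, or holds a head with a label in $Q$ and a timer in $\{1,2\}$.
- Slot $r\ge1$ is empty, or is *reserved* with a delay in $\{1,2,3\}$, or holds an $r$-pebble with a timer in $\{1,2,3\}$.

The alphabet consists of all $(2|Q|+1)7^k$ combinations. A cell is *empty* if all its slots are empty; in particular, none is reserved. One step consists of the following, in order.

1. Every timer decreases by one. A token whose timer reaches zero *leaves*: its slot becomes empty, and it is offered to the cell on its left, if there is one.
2. Suppose a head labelled $q$ is offered to an empty cell. Let $Z$ be the set of $r$ for which an $r$-pebble is offered to that cell in the same step. If $\delta(q,Z)=(q',d)$ is defined, the cell *admits* the head with label $q'$ and timer 2, and reserves each slot $r\ge1$ with delay $2+d_r$.
3. An $r$-pebble offered to a cell whose slot $r$ is reserved (possibly just now) enters that slot, with its timer set to the delay.

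All other tokens that leave disappear. This defines a CA of radius one on the full shift.

In any diagram, each stay of a head in a cell has an ID $(q,c)$, defined as follows. The state $q$ is the label. If the head leaves at step $t$, then $c_r$ is the least $n\ge0$ such that an $r$-pebble leaves the same cell at step $t+n$, or $\infty$ if there is none. So **the ID is read from the present and future of that one cell**.

**Lemma 3.** *Suppose a head with ID $z=(q,c)$ is offered to an empty cell at step $t$. It is admitted if and only if $M$ moves at $z$. In that case its ID in the new cell is $Mz$, and the cell admits no other head during the next $\max_r c_r$ steps.*

*Proof.* The set $Z$ in rule 2 is $\{r:c_r=0\}$, which gives the first claim. If admitted, the head leaves the new cell at step $t+2$. Slot $r$ stays reserved until step $t+c_r$, or forever if $c_r=\infty$. The pebble that enters then is the first $r$-pebble to leave this cell after step $t$. It leaves at step $(t+2)+(c_r+d_r)$, and $c_r+d_r\ge0$. ∎

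The lemma holds in every diagram, so malformed configurations will need no separate treatment.

### 3.2 Entropy

**Lemma 4.** *$h(F_M)>0$ if and only if $M$ has a cycle.*

*Proof.* Suppose $M$ has a cycle. Going backwards around it gives IDs $z_0,z_1,\dots$ with $Mz_{i+1}=z_i$ and all counters at most some $C$. For $u\in\mathbb Z$, let *train $u$* consist of one head and $k$ pebbles, timed so that the head leaves each cell $i$ at step $u-2i$ with ID $z_i$. On its own, with time indexed by $\mathbb Z$, this train obeys the rules, and it involves cell $i$ only during steps $u-2i-2,\dots,u-2i+C$.

Trains indexed by distinct multiples of $C+3$ therefore never meet. Any set of them, restricted to times $t\ge0$, forms a diagram. The first $T$ entries of column 0 show which trains with $1\le u\le T$ are present. Hence $N_{F_M}(1,T)\ge2^{\lfloor T/(C+3)\rfloor}$.

Now suppose $M$ has no cycle. Fix $m\ge1$, and call an ID *small* if all its counters are less than $m$. There are $K=|Q|m^k$ small IDs, and no run repeats one. Call an admission *slow* if the offered head's ID is not small. By Lemma 3, each cell makes at most $T/m+1$ slow admissions in steps $1,\dots,T$.

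In any diagram, consider the heads admitted by cell 0 during these steps. Heads are never created, so at most $2K$ of them started in cells $0,\dots,2K-1$. Let $J$ be the number of the others. Each of these was admitted by all $2K$ cells in turn. By Lemma 3 its IDs form a run of $M$, so at least $K$ of its $2K$ admissions were slow. Counting slow admissions in these cells gives
$$JK\le 2K\,(T/m+1).$$
So cell 0 admits at most $2T/m+2+2K$ heads in $T$ steps. Since $m$ was arbitrary, the number of admissions is $o(T)$, uniformly over all diagrams.

During any period without an admission, each slot changes at most four times. The first $T$ entries of column 0 therefore contain $o(T)$ changes of symbol, again uniformly. Over a fixed alphabet there are only $2^{o(T)}$ such words, so $h(F_M)=0$. ∎

### 3.3 Conjugacy

**Lemma 5.** *Let $M,M'$ have the same states and number of counters. Let $\theta$ be an involution of the set of IDs that preserves counter values and is the identity outside a finite set of finite IDs. Suppose that $M$ moves at $z$ if and only if $M'$ moves at $\theta z$, and that in this case the increments agree and $M'\theta z=\theta Mz$. Then $F_M$ and $F_{M'}$ are strongly conjugate.*

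*Proof.* Given a diagram $D$ of $F_M$, relabel every head so that its ID $z$ becomes $\theta z$, and change nothing else. Call the result $D^\theta$.

We check that $D^\theta$ is a diagram of $F_{M'}$. Labels remain constant during each stay, and otherwise they matter only in rule 2. Suppose that in $D$ a head with ID $z$ is offered to an empty cell. By hypothesis, the rule of $F_{M'}$ makes the same decision on $\theta z$, and the same reservations, as the rule of $F_M$ makes on $z$. If it admits the head, it assigns the state of $M'\theta z=\theta Mz$ as the label. By Lemma 3, this is the label found in $D^\theta$.

The hypotheses are symmetric in $M$ and $M'$, and relabelling twice restores $D$. Thus $D\mapsto D^\theta$ is a bijection between the diagrams of the two automata. Let $\phi$ be the induced bijection between their initial configurations.

An ID depends only on the present and future of one cell. So relabelling commutes with deleting time 0 and with deleting column 0. That is, $\phi F_M=F_{M'}\phi$ and $\phi\sigma=\sigma\phi$.

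Finally, $\theta$ changes only IDs whose counters are below a fixed bound. Hence $\phi(x)_i$ is determined by a bounded number of initial entries of column $i$, and $\phi$ is continuous. By compactness it is a homeomorphism. ∎

### 3.4 The two machines

Let $P$ be given, with state set $Q$. Add to it a *clock*, a new counter that every instruction increases by one. This does not affect acceptance or rejection.

For $j\in\{0,1\}$ define a machine $M_j$ with states $Q\times\{0,1\}$, and call the second component the *colour*. The machine $M_j$ follows the instructions of $P$, keeping its colour. In addition:

> In state $(\mathrm{acc},1)$, if some counter is positive, decrease all positive counters by one and stay in this state. If all counters are zero, leave them at zero and go to state $(s,j)$.

Put $F=F_{M_1}$ and $G=F_{M_0}$. Both are computable from $P$.

**(a)** The instructions of $P$ increase the clock, so a cycle of $M_0$ would have to visit the state $(\mathrm{acc},1)$. From there $M_0$ empties its counters and takes colour 0, which it never leaves. So $M_0$ has no cycle, and $h(G)=0$ by Lemma 4.

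**(b)** If $P$ accepts, then $M_1$ returns from $((s,1),\mathbf 0)$ to the same ID. So $h(F)>0$ by Lemma 4.

**(c)** Suppose $P$ rejects, ending in the ID $z^*$. Let $U$ be the set of IDs of $P$ whose run reaches $z^*$, including $z^*$ itself. Such a run is no longer than the clock value of $z^*$, and each move changes each counter by at most one. So $U$ is a finite set of finite IDs. It contains $(s,\mathbf 0)$ and no ID with state $\mathrm{acc}$. Moreover, whenever $P$ moves at $z$, we have $z\in U$ if and only if $Pz\in U$.

Let $\theta$ flip the colour of the IDs lying over $U$ and fix all others. We check the hypothesis of Lemma 5 with $M=M_0$ and $M'=M_1$.

- Over the states of $P$ other than $\mathrm{acc}$, both machines follow $P$. Their moves ignore the colour, preserve it, and preserve membership in $U$. So the hypothesis holds there.
- Over $\mathrm{acc}$, the map $\theta$ is the identity. The two machines behave identically and stay over $\mathrm{acc}$, except at the restart. There both use increment $\mathbf 0$, and they go to $((s,0),\mathbf 0)$ and $((s,1),\mathbf 0)$ respectively. These two IDs are exchanged by $\theta$.

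So $F$ and $G$ are strongly conjugate. This proves Theorem 2, and with it Theorem 1. ∎

**Remark.** Both theorems also hold on $A^{\mathbb Z}$. The same local rules produce the same finite space-time rectangles, and hence the same entropies. The local rules of $\phi$ and $\phi^{-1}$ define a two-sided strong conjugacy.

## 4. A half-page proof from nilpotency

This section is not needed for the proof above. It allows a direct comparison with [7] by starting from the same theorem.

**Theorem** (Kari [8]). *Let $H:B^{\mathbb N}\to B^{\mathbb N}$ be a given CA of radius one with a state $0$ such that $(Hb)_i=0$ whenever $b_i=0$ or $b_{i+1}=0$. It is undecidable whether $H$ is nilpotent, that is, whether some $H^n$ is identically $0$.*

As in [7], we let $H$ control a reversible layer and obtain the conjugacy by running that layer for $n$ steps. We give the layer the classical second-order (Fredkin, or Feistel) form. It is then invertible whatever the control does, and its entropy can be read from a triangular matrix.

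*Second proof of Theorem 1.* Choose a prime $p>|B|$ and regard $B$ as a subset of $\mathbb F_p$, with the state $0$ as zero. For $b\in B^{\mathbb N}$ and $v=(x,y)\in\mathbb F_p^{\mathbb N}\times\mathbb F_p^{\mathbb N}$, define, with coordinatewise operations,
$$L_b(x,y)=(y,\ x+b\cdot\sigma y),\qquad F(b,v)=(Hb,L_bv),\qquad G(b,v)=(Hb,L_0v).$$
Each $L_b$ is a bijection, with inverse $(x,y)\mapsto(y-b\cdot\sigma x,\ x)$. The map $L_0$ simply swaps $x$ and $y$.

*Suppose $H^n\equiv0$, with $n\ge1$.* The map
$$\phi(b,v)=(b,\ L_{H^{n-1}b}\cdots L_{Hb}L_b\,v)$$
is a continuous bijection commuting with $\sigma$. Since $L_{H^nb}=L_0$,
$$\phi F(b,v)=(Hb,\ L_0L_{H^{n-1}b}\cdots L_b\,v)=G\phi(b,v).$$
Also $G^{n+2}=G^n$, so $h(F)=h(G)=0$. The pair lies in (ii).

*Suppose $H$ is not nilpotent.* We have $N_G(w,T)\le|B|^{w+T}p^{2w}$, so $h(G)\le\log|B|$. Given $T$, choose $b$ with $(H^Tb)_0\ne0$. Since $0$ spreads, $(H^tb)_i\ne0$ whenever $t+i\le T$. Write $F^t(b,0,y)=(H^tb,y^{(t-1)},y^{(t)})$, so that
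$$y^{(t+1)}_i=y^{(t-1)}_i+(H^tb)_i\,y^{(t)}_{i+1}.$$
By induction on $t$, if $t+i\le T$ then $y^{(t)}_i$ is a linear form in $y_i,\dots,y_{i+t}$ in which $y_{i+t}$ has nonzero coefficient. So the map
$$(y_0,\dots,y_{T-1})\mapsto(y_0^{(0)},\dots,y_0^{(T-1)})$$
is triangular and invertible. Hence $N_F(1,T)\ge p^T$, and $h(F)\ge\log p>h(G)$. The pair lies in (i).

A decidable set separating (i) from (ii) would therefore decide nilpotency. ∎
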